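\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\EE}{\mathbb E_z}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\lf}{\lambda_f}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\He}{He}

\begin{document}
\title{Larger values of Hecke-Maass $L$-functions on every ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $L$-function of a Hecke-Maass form takes, at some point $\frac12+it$ with $T\le t\le 2T$, a value with any given argument and with modulus at least $\exp(2.52\sqrt{\log T/\log\log T})$. The constant previously known was $1$. We also show that, for $L$-functions of any degree, prescribing the argument of a large value costs at most a factor $O(\log T)$.
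\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Setup}
Soundararajan's resonance method \cite{Sound} produces $t\in[T,2T]$ with $\log|\zeta(\frac12+it)|\ge(1+o(1))\sqrt{\log T/\log\log T}$. Kalpokas, Korolev and Steuding \cite{KKS} obtained values of this size with argument prescribed modulo $\pi$, and Hough \cite{Hough} did so modulo $2\pi$. Now fix a Hecke-Maass cusp form $f$ for $\mathrm{SL}_2(\Z)$, even or odd, with Hecke eigenvalues $\lf(n)$ and $L$-function
$$L(f,s)=\sum_{n\ge1}\frac{\lf(n)}{n^s}=\prod_p(1-\alpha_pp^{-s})^{-1}(1-\alpha_p^{-1}p^{-s})^{-1}.$$
Peyrot \cite{Peyrot} proved the analogue of Hough's theorem for $L(f,s)$, again with the constant $1$. This appears to be the best published constant for $L(f,s)$ even when the argument is left free; compare \cite{AP}. The larger values of $\zeta$ found in \cite{BS,BT} depend on the positivity of its coefficients, see \cite{BDHHS}. Our main result is the following.

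\begin{thm}\label{main}
Let $\eta=2.52$. If $T$ is large enough, then for every $\theta\in\R$ there is $t\in[T,2T]$ with
$$\arg L\left(f,\tfrac12+it\right)\equiv\theta\pmod{2\pi},\qquad \log\left|L\left(f,\tfrac12+it\right)\right|\ge\eta\sqrt{\frac{\log T}{\log\log T}}.$$
If $L(f,s)$ satisfies the Riemann Hypothesis (RH), the same holds for every fixed $\eta<\sqrt{2/\log(4/3)}=2.6366\ldots$.
\end{thm}

Unlike \cite{Hough,Peyrot}, we treat the modulus and the argument separately. The argument needs no resonator and no Euler product. Let $\mathcal L(s)$ be a Dirichlet series, absolutely convergent for $\Re(s)>1$, which continues meromorphically with finitely many poles and with polynomial growth in vertical strips. Suppose that
\begin{equation}\label{fe}
\mathcal L(s)=\Delta(s)\overline{\mathcal L(1-\bar s)},\qquad \Delta(s)=\omega Q^{1-2s}\prod_{j=1}^{J}\frac{\Gamma(\kappa_j(1-s)+\bar\mu_j)}{\Gamma(\kappa_js+\mu_j)},
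\end{equation}
where $J\ge1$, $|\omega|=1$, $Q,\kappa_j>0$ and $\mu_j\in\mathbb C$. This covers $\zeta(s)$ and the $L$-functions of all unitary cuspidal automorphic representations of $\mathrm{GL}_n$.

\begin{thm}\label{ray}
Let $t_0$ be large and suppose that $V=|\mathcal L(\frac12+it_0)|\ge(\log t_0)^2$. For every $\theta\in\R$ there is $t$ with $|t-t_0|\le4\log\log t_0$ such that
$$\arg\mathcal L\left(\tfrac12+it\right)\equiv\theta\pmod{2\pi},\qquad \left|\mathcal L\left(\tfrac12+it\right)\right|\gg_{\mathcal L}\frac{V\log V}{\log t_0}.$$
\end{thm}

De la Bret\`eche and Tenenbaum \cite{BT} proved that the maximum of $\log|\zeta(\frac12+it)|$ on $[T^b,T]$ is at least $c\sqrt{\log T\log\log\log T/\log\log T}$ whenever $0\le b<1$, $c<\sqrt{2(1-b)}$ and $T$ is large. Applying this at $T/2$, with slightly larger $b$ and $c$, we obtain from Theorem \ref{ray}:

\begin{cor}
For such $b,c,T$ and every $\theta$, there is $t\in[T^b,T]$ with $\arg\zeta(\frac12+it)\equiv\theta\pmod{2\pi}$ and $\log|\zeta(\frac12+it)|\ge c\sqrt{\log T\log\log\log T/\log\log T}$.
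\end{cor}

The case $\theta=0$ answers a question of Yang and Zhao \cite{YZ} on $\Re\,\zeta(\frac12+it)$.

We do not reach the extra factor $\sqrt{\log\log\log T}$ for $L(f,s)$, and the constants in Theorem \ref{main} are not claimed to be optimal. Theorem \ref{ray} shows that what remains of this problem concerns the modulus alone.

\subsection{Outline of proof}
Let $\xi>0$ be small, and put
$$H=T^{1-\xi},\qquad \ell=\log H,\qquad k=\ell/\log\ell,$$
so that $\ell^k=H$ and $(\log\ell)^{O(k)}=H^{o(1)}$. Let $\mathcal M$ be the maximum of $|L(f,\frac12+it)|$ on $[\frac98T,\frac{15}8T]$. In bounding $\mathcal M$ from below we may, and from now on do, assume that
\begin{equation}\label{hyp}
\mathcal M\le e^{\sqrt\ell}.
\end{equation}
Fix a real Schwartz function $\psi$ with $\int\psi^2=1$ and $\hat\psi$ supported in $[-\frac14,\frac14]$, and set
$$\E[G]=\frac1H\int_\R G(t)\,\psi\Big(\frac{t-3T/2}{H}\Big)^2\,\mathrm dt,\qquad \|G\|=\E[|G|^2]^{1/2}.$$

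The shape of the resonator is described by an increasing function $\rho:[0,y_0]\to[0,1]$. In the unconditional case $y_0=1.68$, and $\rho$ is the piecewise linear function whose graph has vertices
$$(0,0),\qquad(0.52,\,0.3),\qquad(1,\,0.78),\qquad(1.68,\,1).$$
Under RH we fix $y_0<1/(2\log\frac43)$ and take $\rho(y)=y/y_0$. The integral $C(\rho)=\int_0^{y_0}\sqrt{\rho'/\rho}\,\mathrm dy$ equals $2\sqrt{y_0}$ in the second case, and in the first
$$C(\rho)=2\sqrt{0.52}+2(\sqrt{0.78}-\sqrt{0.3})+2\sqrt{34/11}\,(1-\sqrt{0.78})=2.523\ldots.$$

Let $\nu$ be small in terms of $\xi$, with $y_0/(4\nu)$ an integer. Cut $(0,y_0]$ into \emph{layers} $I_r=(r\nu,(r+1)\nu]$, and call $r$ \emph{active} if $I_r\subset[\xi,y_0-\xi]$. Write $A_r=1/(1-\rho(r\nu))$, and for active $r$ put
$$\mathcal P_r=\{p:\ \ell^{A_r}<p\le\ell^{A_{r+1}}\},\qquad \mathcal P_r'=\{p\in\mathcal P_r:\ |\lf(p)|\le\ell^\nu\},$$
$$F_r(t)=\frac1{\sqrt k}\sum_{p\in\mathcal P_r}\frac{\lf(p)}{\sqrt p}\cos(t\log p),\qquad v_r=\sum_{p\in\mathcal P'_r}\frac{\lf(p)^2}p,\qquad D_r=\frac{\nu k}{A_{r+1}-1}.$$
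Let $Y_r$ be the part of $F_r$ coming from $\mathcal P_r'$, and let $Z_r=F_r-Y_r$. With the Hermite polynomials given by $\sum_n a^n\He_n(x)/n!=e^{ax-a^2/2}$, our resonator is
$$R=\prod_{r\text{ active}}R_r,\qquad R_r=\sum_{n\le D_r/2}\frac{a_r^n}{n!}\He_n\big(Y_r\sqrt{2k/v_r}\big),\qquad a_r=\sqrt{(1-\xi)D_r/2}.$$
We use it on the set
$$\A=\{t\in[\tfrac54T,\tfrac74T]:\ |Z_r(t)|\le\ell^{-\nu}\text{ for all active }r\},$$
so the normalizing weight is $NW=\E[\one_\A R^2]$. Finally, fix a smooth $\Phi:\R\to[0,1]$, supported in $[-1,2]$ and equal to $1$ on $[0,1]$, and set
$$L_M(t)=\sum_m\frac{\lf(m)}{m^{1/2+it}}\Phi\Big(\frac{\log m}{\log M}\Big).$$

\begin{prop}\label{first}
If $M$ is a sufficiently small fixed power of $H$, then $NW>0$ and
$$\big|\E[\one_\A R^2L_M]\big|\ge NW\exp\Big((1+o(1))\sum_ra_r\sqrt{2v_r}\Big).$$
\end{prop}

As in \cite{BT}, the resonator is built from quotients of integers, and as in \cite{Ais,BS}, what matters is the number of its terms rather than its length. It is much too long for the mean value theorem, and positivity is not available. Instead we write $R^2$ as a short part plus a sum of products $WU$. The factor $W$ is spread thinly over frequencies which are mostly well spaced, and $U$ has fewer frequencies than $W$. Hence $\E[WU]$ is small, provided that $\|U\|$ is not too large. The bound for $\|U\|$ is out of reach of our spacing estimates, and we deduce it from the assumption \eqref{hyp} itself.

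Let us deduce Theorem \ref{main}. By Fourier inversion and analytic continuation,
$$L_M(t)=\frac1{2\pi}\int_\R L\Big(f,\frac12+it-\frac{iu}{\log M}\Big)\hat\Phi(u)\,\mathrm du\ll\mathcal M+1\qquad(t\in\A).$$
By \eqref{mertens} and \eqref{exc} below, $v_r\to\log(A_{r+1}/A_r)$. Thus Proposition \ref{first} gives
$$\log\mathcal M\ge(1+o(1))\sqrt{(1-\xi)k}\ \sum_r\Big(\frac{\nu\log(A_{r+1}/A_r)}{A_{r+1}-1}\Big)^{1/2}.$$
As $\nu\to0$ the sum tends to $\int_\xi^{y_0-\xi}\sqrt{\rho'/\rho}\,\mathrm dy$. Taking $\xi$ small, we find that $\log\mathcal M\ge\eta'\sqrt{\log T/\log\log T}$ for any fixed $\eta'<C(\rho)$ and all large $T$. Theorem \ref{main} follows on applying Theorem \ref{ray} at the point where $\mathcal M$ is attained.

\subsection{Notations}
We write $\hat G(x)=\int G(t)e^{-ixt}\mathrm dt$ and $\sigma=\Re(s)$. The parameters $\xi$, $\beta$ (from Section \ref{secNW}) and $\nu$ are fixed in this order, and then $T\to\infty$. Implied constants may depend on $f$ and on the fixed parameters, except that those in $O(\beta)$ and $O(\nu)$ depend only on $\rho$ and $\xi$.

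The letters $g,j$ denote vectors of non-negative integers of size $O(k)$, indexed by the layers and vanishing at inactive ones. Inequalities between vectors are componentwise, $D=(D_r)$, and $Y^j=\prod Y_r^{j_r}$. The \emph{height} and \emph{entropy} of a vector are
$$\hgt(g)=\frac1k\sum_rA_{r+1}g_r,\qquad \en(g)=\frac1k\sum_r(A_{r+1}-1)g_r.$$
In layer $r$ the ratio of entropy to height is $\rho((r+1)\nu)\ge\rho(\xi)$. If $g\le D$, each layer has entropy at most $\nu$. A rational number $u=\prod p^{n_p}$ composed of primes from $\bigcup\mathcal P_r$ has \emph{type} $g$, where $g_r=\sum_{p\in\mathcal P_r}|n_p|$.

We write $\EE$ for the expectation obtained when the $p^{-it}$ are replaced by independent random variables $z_p$, uniform on the unit circle.

\section{Preliminary lemmas}
We use three known facts about $f$. The first is the Kim-Sarnak bound $|\alpha_p^{\pm1}|\le p^{7/64}$ \cite[Appendix 2]{Kim}. It implies that for $\sigma\ge\frac12$ the logarithm of the Euler factor at $p$ is $\lf(p)p^{-s}+O((1+\lf(p)^2)p^{-2\sigma})$. The other two are
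\begin{equation}\label{mertens}
\sum_{p\le x}\frac{\lf(p)^2}p=\log\log x+C_f+o(1),\qquad \sum_p\frac{\lf(p)^8}{p^{\sigma}}<\infty\quad(\sigma>1).
\end{equation}
These come from Rankin-Selberg theory for $f$ (see \cite[\S2]{Peyrot}) and for its symmetric fourth power, which is automorphic by \cite{Kim}. In particular,
\begin{equation}\label{exc}
\sum_{p\in\mathcal P_r\setminus\mathcal P_r'}\frac{\lf(p)^2}p\le\ell^{-6\nu}\sum_{p\in\mathcal P_r}\frac{\lf(p)^8}p\le\ell^{-5\nu}.
\end{equation}

By the choice of $\psi$,
\begin{equation}\label{orth}
\E[e^{ixt}]=0\qquad\text{if }|x|\ge1/(2H).
\end{equation}
Distinct positive integers satisfy $|\log(m/n)|\ge1/(2\sqrt{mn})$, and so
\begin{equation}\label{space}
\Big|\log\frac ab-\log\frac{a'}{b'}\Big|\ge\frac1{2H}\qquad\text{if }\frac ab\ne\frac{a'}{b'}\text{ and }ab,\ a'b'\le H.
\end{equation}
A reduced fraction $a/b$ of type $g$ has $ab\le H^{\hgt(g)}$.

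\begin{lemma}\label{coef}
There are at most $H^{\en(g)+o(1)}$ rationals of type at most $g$. If $j\le D$ and $Y^j=\sum_uc_uu^{-it}$, then $\sum|c_u|^2\le H^{o(1)}$, and $|c_u|^2\le H^{-\en(g)+O(\nu)}$ for $u$ of type $g$.
\end{lemma}
\begin{proof}
The number of choices in layer $r$ is at most
$$\binom{2|\mathcal P_r|+g_r}{g_r}\le\frac{(3\ell^{A_{r+1}})^{g_r}}{g_r!}\le e^k\Big(\frac{3\ell^{A_{r+1}}}k\Big)^{g_r},$$
which gives the first claim. Put $x_p=\sqrt k|\lf(p)|/(2\sqrt p)$, so that $\sum x_p^2\ll k$ and $x_p\le\ell^{\nu-(A_r-1)/2}$ on $\mathcal P_r'$. The coefficients of $Y_r^{j_r}$ are majorized by those of $j_r!\,k^{-j_r}\prod_{p\in\mathcal P_r'}\exp(x_p(z_p+z_p^{-1}))$. The coefficient of $z^n$ in $\exp(x(z+z^{-1}))$ is at most $x^{|n|}e^{x^2}$. Hence
$$|c_u|\le e^{O(k)}\prod_px_p^{|n_p|}\qquad\Big(u=\prod p^{n_p}\Big).$$
Since $A_{r+1}-A_r=O(\nu)$ and $\sum D_r\le y_0k/\rho(\xi)$, the bound for $|c_u|^2$ follows. Finally, $\sum|c_u|^2$ is the constant coefficient of $Y^{2j}$, which is at most $e^{O(k)}$ by the same argument.
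\end{proof}

\begin{lemma}\label{goodset}
There is $c_1>0$ such that $\E[1-\one_\A]\le H^{-c_1}$.
\end{lemma}
\begin{proof}
The complement of $[\frac54T,\frac74T]$ has mass $O(H^{-B})$ for every $B$. With $n=\lfloor k/A_{r+1}\rfloor$, we have $\E[Z_r^{2n}]\le n!\,(\ell^{-5\nu}/k)^n\le\ell^{-5\nu n}$ by \eqref{exc}, \eqref{orth} and \eqref{space}. So the set where $|Z_r|>\ell^{-\nu}$ has mass at most $\ell^{-3\nu n}=H^{-3\nu/A_{r+1}+o(1)}$.
\end{proof}

\begin{lemma}\label{sparse}
Let $Q$ be a trigonometric polynomial with at most $K$ frequencies, and let $S=\sum_xs_xe^{ixt}$ be one whose frequencies are at least $1/(2H)$ apart. Then
$$\E[|Q|^2S]\ll K\max|s_x|\,\|Q\|^2.$$
\end{lemma}
\begin{proof}
Let $b_n$ be the $L^2$-norm on $[n/H,(n+1)/H]$ of the Fourier transform of $H^{-1/2}Q(t)\psi((t-3T/2)/H)$. Then $\sum b_n^2\ll\|Q\|^2$, and only $O(K)$ of the $b_n$ are non-zero. By Plancherel and Cauchy-Schwarz,
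$$\E[|Q|^2e^{ixt}]\ll\sum_{|n-n'-Hx|\le1}b_nb_{n'}.$$
Each pair $(n,n')$ occurs for $O(1)$ frequencies $x$, and $(\sum b_n)^2\ll K\|Q\|^2$.
\end{proof}

The next inequality is in the spirit of those of Gopalan and Yehudayoff \cite{GY}.

\begin{lemma}\label{newton}
Let $e_n$ be the elementary symmetric functions of real numbers $x_p$ with $\sum x_p^2\le B^2$. For even $m\ge2$ we have $(e_1/2m)^m\le e_m+\exp(O_B(m))$.
\end{lemma}
\begin{proof}
We may assume that $e_1\ge0$. If $e_1\le4mB$, the left side is at most $(2B)^m$, and $|e_m|\le\max_{|z|=1}\prod|1+zx_p|\le\exp(e_1+B^2/2)$, which suffices.

If $e_1>4mB$, we show by induction that $e_n\ge e_{n-1}e_1/(2m)$ for $1\le n\le m$. The inductive hypothesis gives $0<e_{n-h}\le(2B)^{1-h}e_{n-1}$ for $1\le h\le n$. Also $|\sum x_p^h|\le B^h$ for $h\ge2$. By Newton's identity,
$$ne_n\ge e_{n-1}\Big(e_1-B\sum_{h\ge2}2^{1-h}\Big)\ge\tfrac12e_{n-1}e_1.\qedhere$$
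\end{proof}

\section{Bounding the prime sums}
This is the only section that uses \eqref{hyp} directly.

\begin{prop}\label{bounded}
Let $j=j'+j''$, where $\en(j')\le0.425$ and $\hgt(j'')\le\frac12$. Then $\|F^j\|\le H^{o(1)}$. Under RH this bound holds for every $j\le2D$.
\end{prop}

Fix a small $\epsilon>0$ with $1/\epsilon$ an integer. Let $X=H^\epsilon$, and let $E_X(s)$ be the Euler product of $L(f,s)$ restricted to $p\le X$. Constants in $O(\epsilon)$ do not depend on $\epsilon$. As $|F^j|\le H^{O(1)}$ everywhere, the points outside $[\frac54T,\frac74T]$ contribute a negligible amount to $\|F^j\|$, so we let $t$ lie in this interval. The maximum principle for $L(f,s)e^{(s-it-i\tau)^2}$ and \eqref{hyp} give
\begin{equation}\label{PL}
L(f,\sigma+it+i\tau)\ll e^{\sqrt\ell}\qquad(\sigma\ge\tfrac12,\ |\tau|\le X).
\end{equation}

\subsection{A pointwise bound}
Let $E(s)$ be $L(f,s)$ or $E_X(s)$, let $0\le\delta\le\frac32$, and suppose that
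\begin{equation}\label{nozero}
0<|E(\sigma+it+i\tau)|\ll e^{\sqrt\ell}\qquad(\sigma>\tfrac12+\delta,\ |\tau|\le X/2).
\end{equation}
The Borel-Carath\'eodory theorem, on discs centred on the line $\sigma=3$, gives $\log E\ll\sqrt\ell$ for $\sigma\ge\frac12+\delta+\epsilon$ and $|\tau|\le X/3$. The higher prime powers contribute $O(1)$ to $\log E$ there. We apply Perron's formula on the line $\Re(w)=2$, truncated at height $x^3$, and move the contour to $\Re(w)=\delta+\epsilon$. This gives
$$\sum_{p\le x}\lf(p)p^{-1/2-it}\ll\sqrt\ell\,x^{\delta+2\epsilon}\qquad(x\le\ell^{O(1)}),$$
and therefore
\begin{equation}\label{point}
|F^j(t)|\le H^{(\delta+2\epsilon)\hgt(j)+o(1)}.
\end{equation}
Under RH, \eqref{nozero} holds for $L(f,s)$ with $\delta=0$. Since $\epsilon$ is arbitrary, this proves the conditional part of Proposition \ref{bounded}.

\subsection{The exceptional sets}
For $\delta\in\{2\epsilon,3\epsilon,\dots,1\}$ and $P=2^n\ell^2\le X$ with $n\ge0$, put
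$$S_{P,\delta}(t)=\sum_{\substack{P<p\le\min(2P,X)\\|\lf(p)|\le p^{1/14}}}\frac{\lf(p)}{\sqrt p}\Big(\frac Pp\Big)^\delta\cos(t\log p).$$
Let $\mathcal B_\delta$ be the set of $t$ such that $|S_{P,\delta}(t+\tau)|>\ell P^{\delta-\epsilon}$ for some $P$ and some $|\tau|\le X$. Since $S_{P,\delta}\ll\sqrt P$, the set $\mathcal B_1$ is empty.

\begin{lemma}\label{off}
If $t\in[\frac54T,\frac74T]\setminus\mathcal B_\delta$, then $|F^j(t)|\le H^{(\delta+3\epsilon)\hgt(j)+o(1)}$.
\end{lemma}
\begin{proof}
Consider $\log|E_X(\frac12+\delta+it+i\tau)|$ for $|\tau|\le X$. The primes up to $\ell^2$ contribute $O(\ell^{1-2\epsilon})$, by Cauchy-Schwarz. The higher prime powers contribute $O(1)$. So do the primes with $|\lf(p)|>p^{1/14}$, by \eqref{mertens}, since for them $|\lf(p)|p^{-1/2}\le\lf(p)^8/p$. The remaining primes contribute at most $\sum_P\ell P^{-\epsilon}\ll\ell^{1-2\epsilon}$.

Let $|\tau_0|\le X/2$. By these bounds and \eqref{PL}, the function
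$$\big(L(f,s)-E_X(s)\big)\exp\big((s-it-i\tau_0)^2\big)$$
has modulus at most $\exp(O(\ell^{1-2\epsilon}))$ on the line $\sigma=\frac12+\delta$. Indeed, for $|\Im(s)-t|>X$ the Gaussian absorbs both the trivial bound $|E_X|\le e^{O(X)}$ and the polynomial growth of $L(f,s)$. On the line $\sigma=3$ the function is $O(1/X)=O(e^{-\epsilon\ell})$. By the three lines theorem it is $O(1)$ for $\frac12+\delta+\epsilon\le\sigma\le3$. As $E_X$ has no zeros, it satisfies \eqref{nozero} with $\delta+\epsilon$ in place of $\delta$. Now apply \eqref{point}.
\end{proof}

\begin{lemma}\label{rare}
If $Q$ has at most $H^{3/7}$ frequencies, then $\E[\one_{\mathcal B_\delta}|Q|^2]\le H^{-\delta+O(\epsilon)}\|Q\|^2$.
\end{lemma}
\begin{proof}
The derivative of $S_{P,\delta}$ is $O(X)$. After halving the threshold $\ell P^{\delta-\epsilon}$, we may therefore restrict $\tau$ to multiples of $1/X$. This leaves $H^{O(\epsilon)}$ pairs $(P,\tau)$, and we fix one.

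Let $m$ be the largest even integer with $(2P)^m\le H$. Then $m\le k$ and $P^m\ge H^{1-3\epsilon}$. Let $x_p$ be the terms of $S_{P,\delta}(t+\tau)$, so that $\sum x_p^2\ll1$. The function $e_m$ of Lemma \ref{newton} is a trigonometric polynomial in $t$. Its coefficients are at most $P^{-3m/7}$, and its frequencies are $1/(2H)$-spaced by \eqref{space}. Lemmas \ref{sparse} and \ref{newton} give
$$\E\big[|Q|^2(e_1/2m)^m\big]\le H^{O(\epsilon)}\|Q\|^2.$$
Where $|e_1|>\frac12\ell P^{\delta-\epsilon}$ we have $(e_1/2m)^m\ge H^{\delta-4\epsilon}$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{bounded}}
Partition $[\frac54T,\frac74T]$ according to the least $\delta$ with $t\notin\mathcal B_\delta$. Let $Q$ have at most $H^{3/7}$ frequencies. The part belonging to $\delta$ contributes at most $H^{-\delta+O(\epsilon)}\|Q\|^2$ to $\E[|Q|^2]$. This is trivial for $\delta=2\epsilon$, and otherwise follows from Lemma \ref{rare} for $\mathcal B_{\delta-\epsilon}$. If $\hgt(g)\le\frac12$, then $|F^g|^2\le H^{\delta+O(\epsilon)}$ on the same part, by Lemma \ref{off}. Hence
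$$\|\one_{[5T/4,7T/4]}\,QF^g\|\le H^{O(\epsilon)}\|Q\|.$$
Split $j'$ into a bounded number of vectors of height at most $\frac12$. Starting from $Q=1$, apply this inequality to each of them in turn, and finally to $j''$. At every step $Q$ has at most $H^{0.425+o(1)}\le H^{3/7}$ frequencies, by Lemma \ref{coef}. Thus $\|F^j\|\le H^{O(\epsilon)}$ for every small $\epsilon$. \qed

\section{Computing the normalizing weight}\label{secNW}
We evaluate $NW$ together with its twists by $m^{-it}$, one monomial at a time.

\begin{prop}\label{twist}
There is $c_2>0$ such that, uniformly for $j\le D$ and integers $1\le m\le H$,
$$\E[\one_\A Y^jm^{-it}]=\EE[Y^jm^{-it}]+O(H^{-c_2}).$$
\end{prop}

\subsection{Ordering the layers}
We arrange all the layers, active or not, in a list. Under RH we list them in increasing order. In the unconditional case put $b=y_0/4=0.42$. We list first the layers in $(0,b]$ in increasing order, then the layers in $(2b,4b]$ with $r$ odd in increasing order, and then the others. We shall use
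\begin{equation}\label{top}
\int_{2b}^{4b}\frac{\mathrm dy}{\rho(y)}=\log\frac{78}{62}+\frac{34}{11}\log\frac{100}{78}=0.9975\ldots.
\end{equation}

Let $\beta$ be small in terms of $\xi$, and $\nu$ small in terms of $\beta$. Call $g\le D$ \emph{admissible} if, for some $n\ge0$ with $n\nu\le y_0/2$, it vanishes on the first $n$ layers of the list and $\en(g)\le n\nu+3\beta$. If $g$ is admissible, so is every $g'\le g$. Let $g^+\le g$ be the real vector of entropy $\frac12\en(g)$ which occupies the layers with the largest possible $r$.

\begin{lemma}\label{half}
There is $c_0>0$, depending only on $\rho$, such that $\hgt(g^+)\le\frac12-c_0$ for all admissible $g$.
\end{lemma}
\begin{proof}
Let $y_n(u)$, $u\ge0$, be the increasing parametrization by length of the union of the layers that are not among the first $n$. Each layer carries entropy at most $\nu$, so with $x=\en(g)$ we have
$$\hgt(g^+)\le\int_{x/2}^x\frac{\mathrm du}{\max\{\rho(y_n(u)),\rho(\xi)\}}.$$
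At a cost of $O(\beta)$ we may replace $x$ by a multiple of $\nu$ not exceeding $n\nu$. Lowering $n$ to $x/\nu$ then only increases the integral. Thus $\hgt(g^+)\le\phi(x)+O(\beta)$, where
$$\phi(x)=\int_{3x/2}^{2x}\frac{\mathrm dy}{\rho(y)}\qquad\text{under RH, or if }x\le b,$$
$$\phi(x)=\int_{b+x/2}^{2b}\frac{\mathrm dy}{\rho(y)}+\frac12\int_{2b}^{2x}\frac{\mathrm dy}{\rho(y)}\qquad\text{unconditionally, if }b<x\le2b.$$
It remains to check that $\sup\phi<\frac12$. Under RH, $\phi\le y_0\log\frac43<\frac12$. In the unconditional case $\rho(y)\ge15y/26$ on $[0,2b]$, so for $x\le b$ we have $\phi(x)\le\frac{26}{15}\log\frac43=0.4986\ldots$. For $b\le x\le2b$ we have
$$\rho(2x)\le0.4+x=2\rho(b+x/2),$$
as one checks at $x=0.42$, $0.5$ and $0.84$. So $\phi$ increases on this range, and $\phi(2b)<0.499$ by \eqref{top}.
\end{proof}

\subsection{Counting close pairs}
Call distinct rationals $u,u'$ a \emph{close pair} if $|\log(u/u')|<1/H$. We count such pairs by the argument behind the Johnson bound for constant weight codes.

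\begin{lemma}\label{pairs}
If $g$ is admissible, there are at most $H^{\en(g)-\beta}$ close pairs of rationals of type $g$.
\end{lemma}
\begin{proof}
Write $u=wv$ and $u'=wv'$, where $w$ is the greatest common divisor of the two numerators divided by that of the two denominators. Then $v$ and $v'$ have the same type $g'\le g$, the type of $w$ is $g-g'$, and $q=v/v'\ne1$ has type $2g'$. Each $q$ arises from at most $2^{O(k)}$ pairs $(v,v')$.

Since $0<|\log q|<1/H$, we must have $\hgt(2g')>1$. By Lemma \ref{half}, the vector $2(g')^+$ has entropy $\en(g')$ and height at most $1-2c_0$. Enlarging it, we find an integer vector $g''\le2g'$, depending only on $g'$, with
$$\hgt(g'')\le1,\qquad\en(g'')\ge\en(g')+c_0\rho(\xi).$$
Factor $q=q'q''$ with $q'$ of type $2g'-g''$ and $q''$ of type $g''$. Given $q'$, there are $O(1)$ choices for $q''$, by \eqref{space}. Counting $w$ and $q'$ by Lemma \ref{coef}, each $g'$ accounts for at most
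$$H^{\en(g-g')+\en(2g'-g'')+o(1)}\le H^{\en(g)-c_0\rho(\xi)+o(1)}$$
pairs. There are $k^{O(1)}$ vectors $g'$, and we may assume that $\beta<c_0\rho(\xi)$.
\end{proof}

\subsection{Removing the large eigenvalues}
Proposition \ref{bounded} concerns the complete sums $F_r$, whereas Lemma \ref{coef} needs the restricted sums $Y_r$. The set $\A$ lets us pass between them.

\begin{lemma}\label{approx}
There is $c_3>0$ with the following property. Let $n\nu\le y_0/2$, let $j\le D$ be supported on the first $n$ layers, and put $U=Y^j$. Then there is a trigonometric polynomial $\tilde U$ with at most $H^{n\nu+o(1)}$ frequencies such that
$$\|\tilde U\|\le H^{o(1)},\qquad\|\one_\A U-\tilde U\|\le H^{-c_3}.$$
\end{lemma}
\begin{proof}
In the unconditional case, the part of $j$ in $(0,b]$ has entropy at most $0.42$, and the rest has height at most $0.499$ by \eqref{top}. So in both cases Proposition \ref{bounded} applies to every vector bounded by $\lceil1.001j\rceil$. For $g\le j$ we have $|F^g|^{1.001}\le\prod_r(1+|F_r|^{\lceil1.001j_r\rceil})$, whence $\E[|F^g|^{2.002}]\le H^{o(1)}$. By H\"older's inequality and Lemma \ref{goodset},
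$$\|F^g\|\le H^{o(1)},\qquad\|(1-\one_\A)F^g\|\le H^{-c_1/2002+o(1)}\qquad(g\le j).$$
For a small $\gamma>0$, truncate the binomial expansion of $U=(F-Z)^j$ to
$$\tilde U=\sum_{g\le j,\ \sum g_r\le\gamma k}\binom jg(-Z)^gF^{j-g}.$$
Its frequencies come from rationals of type at most $j$, and $\en(j)\le n\nu$, so Lemma \ref{coef} bounds their number. The binomial coefficients have sum $H^{o(1)}$. We have $|Z_r|\le\ell^{-\nu}$ on $\A$, and $|Z_r|\le\ell^{B}$ everywhere, with $B$ independent of $\gamma$. Therefore $\|\one_\A\tilde U\|\le H^{o(1)}$ and
$$\|\one_\A(U-\tilde U)\|\le H^{-\nu\gamma+o(1)},\qquad\|(1-\one_\A)\tilde U\|\le H^{B\gamma-c_1/2002+o(1)}.$$
It suffices to take $\gamma$ small.
\end{proof}

\subsection{Proof of Proposition \ref{twist}}
Write $g^{>n}$ for the vector obtained from $g$ by setting its first $n$ entries, in the order of the list, equal to zero. Let $W_0$ be the sum of the terms of $Y^j$ whose type has entropy less than $\beta$. To any other type $g$ attach the largest $n\ge0$ with $\en(g^{>n})\ge n\nu+\beta$. Whether a given $n$ is attached to $g$ depends only on $g^{>n}$. Since different layers involve different primes, it follows that $Y^j-W_0$ is a sum of $k^{O(1)}$ products $WU$, where $U=Y^{j-j^{>n}}$ and $W=\sum c_uu^{-it}$ is the part of $Y^{j^{>n}}$ of a single type $g$. By the maximality of $n$,
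$$n\nu+\beta\le\en(g)\le(n+2)\nu+\beta.$$
Also $\en(g)\le y_0-n\nu$. Hence $n\nu\le y_0/2$, and $g$ is admissible.

As $\nu$ is small in terms of $\beta$, Lemma \ref{coef} gives $|c_u|^2\le H^{-\en(g)+\beta/4}$. By \eqref{orth} and Lemma \ref{pairs}, $\|W\|^2\le\sum|c_u|^2+O(1)\le H^{o(1)}$. So Lemma \ref{approx} gives
$$\E[\one_\A WUm^{-it}]=\E[W\tilde Um^{-it}]+O(H^{-c_3/2}).$$
By \eqref{orth}, on the right we may replace $W$ by the sum $W'$ of those terms for which $\log u$ is at distance less than $1/(2H)$ from a frequency of $\tilde Um^{-it}$. Each such frequency accounts for at most one $u$ that belongs to no close pair of type $g$. Hence $W'$ has at most
$$H^{n\nu+o(1)}+2H^{\en(g)-\beta}\le H^{\en(g)-\beta+o(1)}$$
terms. Using Lemma \ref{pairs} again for the off-diagonal terms, we get $\|W'\|^2\le H^{-\beta/2}$, and so
$$|\E[W\tilde Um^{-it}]|\le\|W'\|\,\|\tilde U\|\le H^{-\beta/4+o(1)}.$$

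The types occurring in $W_0$ have height at most $\beta/\rho(\xi)\le1$. By \eqref{orth}, \eqref{space} and Lemma \ref{coef}, we have $\|W_0\|\le H^{o(1)}$ and $\E[W_0m^{-it}]=\EE[W_0m^{-it}]$. Inserting $\one_\A$ costs $O(H^{-c_1/3})$, by Lemma \ref{goodset}. Finally, $\EE[(Y^j-W_0)m^{-it}]$ is either zero or a single coefficient whose type has entropy at least $\beta$, so it is $O(H^{-\beta/4})$. \qed

\medskip
The function $R^2$ is a linear combination of the $Y^j$ with $j\le D$. By the generating function of the Hermite polynomials, the absolute values of its coefficients have sum at most $\prod_r\exp(2a_r\sqrt{2k/v_r}+a_r^2)=e^{O(k)}$. For $M\le H^{c_2/4}$, Proposition \ref{twist} therefore gives
\begin{equation}\label{model}
NW=\EE[R^2]+o(1),\qquad\E[\one_\A R^2L_M]=\EE[R^2L_M]+o(1).
\end{equation}

\section{The first moment}
We now prove Proposition \ref{first} by evaluating the right sides of \eqref{model}.

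\subsection{Completing the Euler product}
Put
$$\mathcal E_r=\prod_{p\in\mathcal P_r'}\ \sum_{n\ge0}\lf(p^n)p^{-n/2}z_p^n.$$
Only integers $m$ composed of primes from $\bigcup\mathcal P_r'$ contribute to $\EE[R^2L_M]$. For these, Rankin's trick with $\alpha=1/(4\max A_{r+1})$ gives
$$\sum_{m>M}\frac{\lf(m)^2}m\le M^{-\alpha}\exp\big(O(\ell^{1/4})\big).$$
Since $\EE[R^4]\le H^{o(1)}$ by Lemma \ref{coef}, Cauchy-Schwarz and independence yield
\begin{equation}\label{euler}
\EE[R^2L_M]=\prod_r\EE[R_r^2\mathcal E_r]+o(1).
\end{equation}

\subsection{A single layer}
Fix $r$, and write $a=a_r$, $v=v_r$, $N=D_r/2$, $x=Y_r\sqrt{2k/v}$ and $G=e^{ax-a^2/2}$. Fix $q$ with $(1-\xi)e^\xi<q<1$. By Cauchy-Schwarz and Mehler's formula,
\begin{align*}
|R_r-G|^2&\le\sum_{n>N}\frac{(a^2/q)^n}{n!}\ \sum_{n\ge0}\frac{q^n\He_n(x)^2}{n!}\\
&\le\Big(\frac{ea^2}{qN}\Big)^N\frac{e^{qx^2/(1+q)}}{\sqrt{1-q^2}}\ll e^{a^2-ck}e^{qx^2/(1+q)}
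\end{align*}
for some $c>0$, because $a^2=(1-\xi)N$.

Let $\mathrm I_n$ be the modified Bessel functions. Since $\mathrm I_0(u)\le e^{u^2/4}$, we have $\EE[e^{ux}]\le e^{u^2/2}$ for real $u$. Hence $|x|>u$ has probability at most $2e^{-u^2/2}$ for $u>0$. Moreover $|\mathcal E_r|\ll e^{O(|x|)}$ and $q/(1+q)<\frac12$. It follows that
$$\EE[|R_r-G|^2(1+|\mathcal E_r|)]\ll e^{a^2-ck},\qquad\EE[G^2(1+|\mathcal E_r|)]\le e^{a^2+O(\sqrt k)},$$
and by Cauchy-Schwarz
\begin{equation}\label{tail}
\EE\big[|R_r^2-G^2|(1+|\mathcal E_r|)\big]\ll e^{a^2-ck/3}.
\end{equation}

Now $G^2=e^{-a^2}\prod_{p\in\mathcal P_r'}\exp(b_p\Re z_p)$, where $b_p=2a\lf(p)\sqrt{2/(vp)}$. We have $\sum b_p^2=8a^2$ and $b_p\ll\ell^{\nu-(A_r-1)/2}=o(1)$. Hence
$$\EE[G^2]=e^{-a^2}\prod_p\mathrm I_0(b_p)=e^{a^2+o(k)}.$$
Using $|\lf(p^n)|\le(4\ell^\nu)^n$ on $\mathcal P_r'$, we also find
\begin{align*}
\frac{\EE[G^2\mathcal E_r]}{\EE[G^2]}&=\prod_{p\in\mathcal P_r'}\ \sum_{n\ge0}\frac{\lf(p^n)}{p^{n/2}}\frac{\mathrm I_n(b_p)}{\mathrm I_0(b_p)}\\
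&=\prod_{p\in\mathcal P_r'}\Big(1+(1+o(1))\frac{\lf(p)b_p}{2\sqrt p}+O\Big(\frac{\ell^{2\nu}b_p^2}p\Big)\Big)=\exp\big((1+o(1))a\sqrt{2v}\big).
\end{align*}
By \eqref{tail}, both evaluations remain true with $R_r$ in place of $G$. In particular $\EE[R^2]\to\infty$. Multiplying over $r$ and using \eqref{model} and \eqref{euler}, we obtain Proposition \ref{first}. \qed

\section{The signed moment}
It remains to prove Theorem \ref{ray}. As in \cite{KKS,Hough,Peyrot}, we sum over the points where the argument is $\theta$ modulo $\pi$ by a contour integral, and compare a signed sum with an unsigned one. Here the sums are localized near $t_0$, and the unsigned one is bounded below by interpolation.

\subsection{The contour}
Put $s_0=\frac12+it_0$, $\Lambda=\log t_0$ and $d=2\sum\kappa_j$. In the region $-1\le\sigma\le2$, $|\Im(s)-t_0|\le\Lambda$, Stirling's formula gives
\begin{equation}\label{stir}
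\Delta'(s)/\Delta(s)=-d\Lambda+O(1).
\end{equation}
Since $\Delta(s)\overline{\Delta(1-\bar s)}=1$, it follows that in this region $|\Delta|=1$ exactly on the critical line, and that $\Delta'/\Delta$ is real on that line. Thus the solutions of $\Delta(s)=e^{2i\theta}$ are points $s_n=\frac12+it_n$ $(n\ge1)$ with consecutive gaps $\asymp1/\Lambda$. Put
$$w_n=e^{-i\theta}\mathcal L(s_n),\qquad d_n=-\frac{\Delta'}\Delta(s_n),\qquad G(s)=\frac{e^{-i\theta}\mathcal L(s)}{1-e^{-2i\theta}\Delta(s)}.$$
The $w_n$ are real by \eqref{fe}, the $d_n$ are positive and $\asymp\Lambda$, and $G$ has residue $w_n/d_n$ at $s_n$. Also \eqref{fe} gives $\overline{G(1-\bar s)}=-G(s)$. As $G\ll1$ on $\sigma=2$, the same holds on $\sigma=-1$.

Let $\mathcal C$ be the rectangle with these vertical sides whose horizontal sides lie at heights $t_0\pm3\log\Lambda+O(1)$ and cross the critical line where $\Delta=-e^{2i\theta}$. On the horizontal sides, \eqref{stir} shows that the denominator of $G$ is
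$$1+\exp\big(-(\sigma-\tfrac12)(d\Lambda+O(1))\big).$$
The exponential has positive real part if $|\sigma-\frac12|\le1/\Lambda$, and modulus bounded away from $1$ otherwise. So $G\ll t_0^{O(1)}$ there.

Let $N=\frac1{10}\log V\ll\Lambda$, and define the entire function
$$K(s)=\Big(\frac{\sinh N(s-s_0)}{N(s-s_0)}\Big)^2\exp\Big(-\cos\frac{s-s_0}2\Big).$$
Then $K(s_0)=1/e$ and $0\le K(s_n)\le\min(1,(N|t_n-t_0|)^{-2})$, so that $\sum K(s_n)/d_n\ll1/N$. On $\mathcal C$ we have $|K(s)|\le V^{3/10}\exp(-\frac12\cosh\frac{\Im(s)-t_0}2)$, whence
\begin{equation}\label{contour}
\int_{\mathcal C}|G(s)K(s)|\,|\mathrm ds|\ll V^{3/10}.
\end{equation}

\subsection{Comparing the two sums}
From now on $s_n$ runs over the points inside $\mathcal C$, and $V_\theta=\max(0,\max_nw_n)$. The residue theorem and \eqref{contour} bound the signed sum:
$$\sum_nw_nK(s_n)/d_n\ll V^{3/10}.$$
Since $|w_n|\le2V_\theta-w_n$, the unsigned sum satisfies
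\begin{equation}\label{unsigned}
\Sigma:=\sum_n|w_n|K(s_n)/d_n\ll V_\theta/N+V^{3/10}.
\end{equation}

If $s_0$ is one of the $s_n$, then $V\ll\Lambda\Sigma$. Otherwise we integrate $G(s)K(s)/(s-s_0)$ around $\mathcal C$ and get
$$|G(s_0)|\ll V^{3/10}+\sum_n\frac{|w_n|K(s_n)}{d_n|t_n-t_0|}.$$
By \eqref{stir}, $|1-e^{-2i\theta}\Delta(s_0)|\ll\min(1,\Lambda|t_n-t_0|)$ for every $n$. Multiplying by this quantity and using \eqref{unsigned}, we find in both cases that
$$V\ll V^{3/10}+\Lambda\Sigma\ll\Lambda V_\theta/N+\Lambda V^{3/10}.$$
The last term is at most $V^{4/5}$, because $V\ge\Lambda^2$. Hence $V_\theta\gg VN/\Lambda$. So some $w_n$ is positive and $\gg V\log V/\log t_0$, and Theorem \ref{ray} holds with $t=t_n$. \qed

\end{document}
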